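\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[The classification of contact toric manifolds]
{A short proof of the classification of contact toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Lerman's classification of
compact connected contact toric manifolds, including the convexity
theorem on which it depends.
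\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of the
classification of compact connected contact toric manifolds, which we
state as Theorem~\ref{main} below. The classification was begun by
Banyaga and Molino \cite{BM} and by Boyer and Galicki \cite{BG}, and
was finished by Lerman \cite{L1}.

Lerman's proof derives a local normal form for the contact form from a
uniqueness theorem for pre-isotropic embeddings. It then computes the
cohomology of the sheaf of local automorphisms with the help of a
theorem of Haefliger and Salem \cite{HS}. The manifolds are constructed
in three different ways, and convexity of the moment cone comes from a
separate paper \cite{L2}. There is a second route, which also covers
non-compact manifolds. Wolbert \cite{Wo} classifies toric symplectic
cones by adapting an equivalence of stacks due to Karshon and Lerman
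\cite{KL}. To obtain Theorem~\ref{main} in this way one still needs the
convexity theorem of \cite{L2}, or its extension by Chiang and Karshon
\cite{CK}.

We use none of these results. Three observations take their place.
\begin{enumerate}
\item In the toric dimension, the volume form of an invariant contact
form depends only on its moment map, even along singular orbits. So one
application of Moser's method, on the whole manifold, turns any
equivariant diffeomorphism that respects moment maps into an
isomorphism. Contact forms never have to be put in normal form, and
contactomorphisms never have to be glued.
\item What remains is a problem about smooth maps. Its only analytic
ingredient is that a rotation invariant function of $z\in\C$ that
vanishes at the origin is divisible by $|z|^2$. This gives both the
local form of the moment map and the transition functions.
\item Convexity is a case of the Bonnet--Myers estimate. The space of
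free orbits has curvature $1$, so its shortest paths have length at
most $\pi$ as soon as its dimension is at least $2$.
\end{enumerate}
Beyond linear algebra and elementary topology, we assume the slice
theorem, the second variation formula, the existence of shortest paths
in a compact length space \cite[I.3.7]{BH}, and two facts about
principal torus bundles: they are trivial over a compact contractible
space, and over a manifold they are classified by their Chern class.

Most of the ingredients have precedents. Invariant contact forms for
locally free actions were studied by Lutz \cite{Lu}. The symplectic
analogue of (1) for principal bundles is \cite[Lemmas~3.2 and~3.3]{KL},
and Karshon and Tolman \cite{KT} use Moser's method to replace
symplectomorphisms of complexity one spaces by diffeomorphisms that
respect moment maps. The dimension count in Lemma~\ref{linear} is a
variant of those in \cite{D,L1}. Lemma~\ref{division} is a weak form of
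Whitney's theorem on even functions \cite{Wh}, and Lemma~\ref{gauge} is
a special case of \cite[Theorem~3.1]{HS}. The cocycle in
Proposition~\ref{unique} is the smooth counterpart of the one in
\cite{LT,L1}; see \cite{KK} for the general smooth classification. The
length metric on the orbit space, and the passage from convex to
polyhedral cones, are taken from \cite{L2}, which builds on \cite{CDM}.
The estimate in (3) is the classical one of \cite{My}. Our construction
of the manifolds is the collapsing construction of \cite{DJ,KL},
written in coordinates; compare \cite{O}. The contribution of this paper
is to show that (1)--(3) suffice for the whole theorem.

\subsection*{Notation}
Throughout, $G$ is a torus of dimension $n\geq2$, with Lie algebra
$\fg$ and integral lattice $\Z_G=\ker(\exp)$. A basis $v_1,\dots,v_n$
of $\Z_G$ determines coordinates $\eta_j=\langle\eta,v_j\rangle$ on
$\fg^*$, angles $\theta_j:G\to\R/\Z$ with
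$\theta_j(\exp\sum s_iv_i)=s_j$, and characters
$\chi_j=e^{2\pi i\theta_j}$. We fix an inner product on $\fg^*$ and
write $S$ for its unit sphere. If $G$ acts on $M$, then $X_M$ is the
vector field generated by $X\in\fg$, and $M|_O$ is the preimage in $M$
of a subset $O$ of $M/G$.

\section{Torus actions and contact forms}

We begin with the definitions and a dimension count, and then state the
theorem.

\begin{definition}
A {\bf contact toric $G$-manifold} is a manifold of dimension $2n-1$
with a co-oriented contact structure and an effective action of $G$
that preserves it. Following \cite{L1}, we abbreviate ``compact
connected contact toric'' to {\bf c.c.c.t.} An {\bf isomorphism} is an
equivariant contactomorphism that preserves co-orientations.
\end{definition}

By averaging, the contact structure is defined by an invariant form.
The {\bf moment map} $\Psi:M\to\fg^*$ of an invariant $1$-form
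$\alpha$, contact or not, is given by
$\langle\Psi,X\rangle=\alpha(X_M)$. It is invariant because $G$ is
abelian. Hence, by Cartan's formula,
\begin{equation}\label{cartan}
\iota(X_M)\,d\alpha=-d\langle\Psi,X\rangle,\qquad
d\alpha(X_M,Y_M)=0\qquad(X,Y\in\fg).
\end{equation}

\begin{lemma}\label{linear}
Let $\alpha$ be an invariant contact form on a c.c.c.t.\ $G$-manifold
$M$. Let $x\in M$ have isotropy group $H$ of dimension $k$. Let
$E\subset T_xM$ be the subspace fixed by $H$, and let
$T=T_x(G\cdot x)\subset E$.
\begin{enumerate}
\item The group $H$ is the subtorus generated by the first $k$ vectors
of some basis $v_1,\dots,v_n$ of $\Z_G$, and $T_xM=E\oplus\C^k$, where
$H$ acts on $\C^k$ by $\chi_1,\dots,\chi_k$ and $d\alpha$ restricts to
the standard symplectic form of $\C^k$.
\item A vector of $E$ that is $d\alpha$-orthogonal to $T$ lies in $T$.
\item The Reeb vector $R_x$ lies in $T$. In particular $\Psi(x)\neq0$
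and $k<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the $H$-invariant complement of $E$. An $H$-invariant
covector vanishes on $V$, so $d\alpha(E,V)=0$. The kernel of
$d\alpha_x$ is spanned by $R_x\in E$. Thus $V$ is symplectic, say of
dimension $2m$, and $d\alpha|_E$ has a one-dimensional kernel. Since
$\dim E=2(n-m)-1$, isotropic subspaces of $E$ have dimension at most
$n-m$. By \eqref{cartan} the subspace $T$ is isotropic, and its
dimension is $n-k$. Hence $m\leq k$.

An isometry of a connected manifold is determined by its value and
differential at one point. Applying this to an invariant metric, we see
that $H$ acts faithfully on $V$. Choose an invariant compatible complex
structure on $V$ and diagonalize $H$ in a unitary basis. This embeds
$H$ in the diagonal torus $U(1)^m$. Therefore $k=m$ and $H=U(1)^k$. A
subtorus of $G$ is a direct factor, so (1) follows. Since $k=m$, the
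subspace $T$ is maximal isotropic in $E$, which is (2). Finally (3)
follows from (2) and $\alpha(R_x)=1$.
\end{proof}

By the lemma, exactly one invariant form defines the co-oriented contact
structure and has a moment map with values in $S$. From now on $\alpha$
and $\Psi:M\to S$ denote this form and its moment map. Isomorphisms
preserve both. The {\bf orbital moment map} is the induced map
$\mu:M/G\to S$, and the {\bf moment cone} is $\R_{\geq0}\Psi(M)$.

\begin{definition}
A rational polyhedral cone $C\subset\fg^*$ with non-empty interior is
{\bf good} if, for every non-zero $\eta\in C$, the primitive inward
normals of the facets containing $\eta$ form part of a basis of $\Z_G$.
\end{definition}

This is the condition of \cite{L1}, stated for the points of the
non-zero faces rather than for the faces themselves.

\begin{theorem}[{Lerman \cite[Theorem~2.18]{L1}}]\label{main}
Let $M$ be a c.c.c.t.\ $G$-manifold.
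\begin{enumerate}
\item If $\dim M=3$ and the action is free, then $M$ is isomorphic to
$S^1\times\bbT^2$ with the contact form
$\alpha_m=\cos mt\,d\theta_1+\sin mt\,d\theta_2$, for exactly one
integer $m\geq1$.
\item If $\dim M=3$ and the action is not free, then $M$ is
diffeomorphic to a lens space ($S^3$ and $S^1\times S^2$ included). The
isomorphism classes of such $M$ correspond bijectively to the pairs of
rational numbers $r,q$ with $0\leq r<1$ and $r<q$.
\item If $\dim M>3$ and the action is free, then $\Psi:M\to S$ is a
principal $G$-bundle. Every principal $G$-bundle over $S$ carries an
invariant contact structure whose moment map is the projection, and it
is unique up to isomorphism. Any other invariant co-oriented contact
structure on the total space is isomorphic to this one, possibly after
reversing its co-orientation when $n=3$.
\item If $\dim M>3$ and the action is not free, then the moment cone is
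a good cone other than $\fg^*$. For $n\geq3$, every good cone other than
$\fg^*$ is the moment cone of exactly one c.c.c.t.\ $G$-manifold, up to
isomorphism.
\end{enumerate}
\end{theorem}

\begin{remark}
We have spelled out two conventions that are tacit in \cite{L1}. The
cone $\fg^*$ belongs to case (3), and for $n=3$ it does not determine
$M$. The proviso on co-orientations is also needed: on a non-trivial
bundle over $S^2$, the moment maps of $\alpha$ and $-\alpha$ are bundles
with opposite Chern classes.
\end{remark}

\section{Local structure of the moment map}

Fix a basis $v_1,\dots,v_n$ of $\Z_G$ and an integer $0\leq k<n$.
Consider $\C^k\times U(1)^{n-k}\times\R^{n-k}$, with coordinates
$z_j=x_j+iy_j$ for $j\leq k$ and $t_j,p_j$ for $j>k$. Let $g\in G$
multiply $z_j$ and $t_j$ by $\chi_j(g)$. The invariant form
$$
\lambda=\sum_{j\leq k}\frac{x_j\,dy_j-y_j\,dx_j}{2\pi}
+\sum_{j>k}p_j\,\frac{dt_j}{2\pi i\,t_j}
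$$
has moment map $\Phi=(|z_1|^2,\dots,|z_k|^2,p_{k+1},\dots,p_n)$. The
form $d\lambda$ is symplectic, and its Liouville flow
$(z,t,p)\mapsto(e^{s/2}z,t,e^sp)$ multiplies $\Phi$ by $e^s$. So
$$
N=\Phi\inv(S)
$$
is a compact hypersurface transverse to this flow, and $\lambda$ is a
contact form on $N$. The fibers of $\Phi$ are orbits. Hence $\Phi$
identifies $N/G$ with $\{\eta\in S\mid\eta_1,\dots,\eta_k\geq0\}$. We
call $N$ the {\bf model} determined by the basis and by $k$.

Now let $x$ be a point of a c.c.c.t.\ $G$-manifold $M$. Take
$v_1,\dots,v_k$ from Lemma~\ref{linear}, in any order, and complete
them in any way to a basis of $\Z_G$. The slice theorem gives an
invariant neighborhood $U$ of $x$ and {\bf slice coordinates}
$$
(\zeta,t,y):U\xrightarrow{\ \cong\ }D^k\times U(1)^{n-k}\times D',
$$
where $D\subset\C$ and $D'\subset\R^{n-k-1}$ are open balls about $0$.
An element $g\in G$ multiplies $\zeta_j$ and $t_j$ by $\chi_j(g)$ and
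fixes $y$. Moreover $\zeta(x)=0$, and $d\zeta_x$ is the projection
$E\oplus\C^k\to\C^k$.

\begin{lemma}\label{division}
If a smooth invariant function $F:U\to\C$ vanishes where $\zeta_j=0$,
then $F=u\,|\zeta_j|^2$ for a smooth invariant function $u$.
\end{lemma}

\begin{proof}
Write $\zeta_j=a+ib$ and treat the other coordinates as parameters.
Invariance gives $aF_b=bF_a$. So $F_a$ vanishes where $a=0$, and
$F_a=ah$ with $h$ smooth. Then $F_b=bh$, and
$$
F(\zeta_j)=\int_0^1\frac{d}{ds}F(s\zeta_j)\,ds
=|\zeta_j|^2\int_0^1s\,h(s\zeta_j)\,ds .
$$
The last integral is smooth, and it is invariant by continuity.
\end{proof}

\begin{proposition}\label{chart}
There is an equivariant diffeomorphism $\kappa$ from an invariant
neighborhood of $x$ onto an open subset of the model $N$ such that
$\Phi\circ\kappa=\Psi$.
\end{proposition}

Note that we do not ask $\kappa$ to be a contactomorphism.

\begin{proof}
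Let $j\leq k$ and $\zeta_j=a+ib$. The vector field
$(v_j)_M=2\pi(a\partial_b-b\partial_a)$ vanishes where $\zeta_j=0$, and
hence so does $\Psi_j=\langle\Psi,v_j\rangle$. By Lemma~\ref{division},
$\Psi_j=u_j|\zeta_j|^2$. On the $\zeta_j$-disc through $x$ we have
$d\alpha=(1+o(1))\,da\wedge db$, so \eqref{cartan} gives
$d\Psi_j=(2\pi+o(1))(a\,da+b\,db)$ there. Thus $u_j(x)=\pi$, and after
shrinking $U$ we may assume $u_j>0$. Put
$$
\kappa=(\sqrt{u_1}\,\zeta_1,\dots,\sqrt{u_k}\,\zeta_k;\
t_{k+1},\dots,t_n;\ \Psi_{k+1},\dots,\Psi_n).
$$
This map is equivariant and $\Phi\circ\kappa=\Psi$, so it takes values
in $N$.

Suppose $d\kappa_x(e)=0$. Then $d\zeta(e)=0$, so $e\in E$. Also
$d\Psi(e)=0$, so $e$ is $d\alpha$-orthogonal to $T$ by \eqref{cartan},
and $e\in T$ by Lemma~\ref{linear}(2). Finally $dt(e)=0$, so $e=0$.
As $\dim N=\dim M$, the map $\kappa$ is a local diffeomorphism at $x$,
and by equivariance along the compact set $G\cdot x$. It is injective on
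this set, hence an open embedding on a neighborhood of it, which we may
take to be invariant.
\end{proof}

\begin{lemma}\label{gauge}
Let $\varphi$ be a smooth equivariant map of an invariant open subset of
$M$ that sends every orbit to itself. Then $\varphi(x)=g(x)\cdot x$ for
a unique smooth invariant function $g$ with values in $G$.
\end{lemma}

\begin{proof}
Slice coordinates show that free orbits are dense. So $g$ is unique, and
it suffices to find it in slice coordinates. For $j\leq k$, apply
Lemma~\ref{division} to $\bar\zeta_j\cdot(\zeta_j\circ\varphi)$. We get
$\zeta_j\circ\varphi=u_j\zeta_j$ with $u_j$ smooth and invariant. Since
$\varphi$ preserves orbits, $|u_j|=1$ and $y\circ\varphi=y$. For $j>k$
put $u_j=(t_j\circ\varphi)/t_j$. Now define $g$ by $\chi_j(g)=u_j$ for
all $j$.
\end{proof}

The next definition, adapted from \cite{KL}, records what
Proposition~\ref{chart} says about the orbit space.

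\begin{definition}\label{unimodular}
A {\bf unimodular space} is a compact connected Hausdorff space $W$
with a map $\mu:W\to S$ that has the following property. For each
$w\in W$ there is a subset $B(w)$ of a basis of $\Z_G$, annihilated by
$\mu(w)$, such that $\mu$ maps an open neighborhood $O$ of $w$
homeomorphically onto an open subset of
$$
\{\eta\in S\mid\langle\eta,v\rangle\geq0\text{ for all }v\in B(w)\}.
$$
\end{definition}

The set $B(w)$ is determined by $\mu$: it consists of the primitive
inward normals of the walls of $\mu(O)$ at $\mu(w)$. For $w'\in O$ we
have
\begin{equation}\label{nearby}
B(w')=\{v\in B(w)\mid\langle\mu(w'),v\rangle=0\}.
\end{equation}
In particular $W^\circ=\{w\mid B(w)=\emptyset\}$ is open and dense.
From Proposition~\ref{chart} we get:

\begin{corollary}\label{orbitspace}
The orbit space of a c.c.c.t.\ $G$-manifold, with its orbital moment
map, is a unimodular space, and $B(G\cdot x)$ is the set
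$\{v_1,\dots,v_k\}$ of Lemma~\ref{linear}. If the action is free, then
$\mu$ is a local diffeomorphism. \qed
\end{corollary}

\section{Two properties of moment maps}

The first property is that the moment map controls the contact form.

\begin{lemma}\label{volume}
Let $G$ act on a manifold $M$ of dimension $2n-1$, freely on a dense
subset. If two invariant $1$-forms have the same moment map and one of
them is contact, then so is the other.
\end{lemma}

\begin{proof}
Let $\beta$ be an invariant $1$-form with moment map $\Psi$. Contract
$\beta\wedge(d\beta)^{n-1}$ with $(v_1)_M,\dots,(v_n)_M$ and expand by
the Leibniz rule. By \eqref{cartan}, a factor that is contracted twice
vanishes. There are $n$ factors, so in each surviving term every factor
is contracted exactly once, and becomes some $\Psi_j$ or $-d\Psi_j$.
The result therefore depends only on $\Psi$. On a free orbit the $n$
vector fields are independent, so the contraction determines the top
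degree form $\beta\wedge(d\beta)^{n-1}$ there. By continuity, $\Psi$
determines this form everywhere.
\end{proof}

\begin{proposition}\label{moser}
Two c.c.c.t.\ $G$-manifolds $M$ and $M'$ are isomorphic if there is an
equivariant diffeomorphism $\varphi:M\to M'$ with
$\Psi'\circ\varphi=\Psi$.
\end{proposition}

\begin{proof}
Put $\beta=\varphi^*\alpha'-\alpha$ and $\alpha^s=\alpha+s\beta$ for
$0\leq s\leq1$. Each $\alpha^s$ has moment map $\Psi$, so it is contact
by Lemma~\ref{volume}. The form $\beta$ vanishes on the orbits, hence on
the kernel of $d\alpha^s$ by Lemma~\ref{linear}(3). So there is a unique
vector field $Z_s$ with $\alpha^s(Z_s)=0$ and
$\iota(Z_s)d\alpha^s=-\beta$. It is invariant, and so the isotopy $f_s$
that it generates is equivariant. Since
$$
\frac{d}{ds}f_s^*\alpha^s=f_s^*\bigl(\iota(Z_s)d\alpha^s+\beta\bigr)=0,
$$
we have $(\varphi\circ f_1)^*\alpha'=\alpha$.
\end{proof}

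The second property is convexity.

\begin{proposition}\label{convex}
Let $(W,\mu)$ be a unimodular space and suppose $n\geq3$. Then $\mu$ is
a homeomorphism onto $C\cap S$ for a good cone $C$. The primitive inward
normals of the facets of $C$ through $\mu(w)$ are the elements of
$B(w)$.
\end{proposition}

\begin{proof}
Define the length of a path in $W$ to be the length of its image in
$S$. Every point of $W$ has a neighborhood that $\mu$ identifies with a
geodesically convex subset of $S$, namely the intersection of a small
ball with some hemispheres. Hence the resulting length metric $d$
induces the topology of $W$, and $\mu$ is a local isometry. Since $W$ is
compact, any two points are joined by a shortest path. Its image is
locally shortest in $S$, so it runs along a great circle.

Let $\gamma:[0,L]\to W$ be a unit speed shortest path between two points
of $W^\circ$. We claim that it stays in $W^\circ$. Suppose that
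$0<s_0<L$ and $v\in B(\gamma(s_0))$. The function
$f(s)=\langle\mu(\gamma(s)),v\rangle$ satisfies $f''=-f$, vanishes at
$s_0$, and is non-negative nearby. So $f\equiv0$, and by \eqref{nearby}
$v\in B(\gamma(s))$ for all $s$ near $s_0$. Thus
$\gamma\inv(W\smallsetminus W^\circ)$ is both open and closed in
$[0,L]$. It does not contain $0$, so it is empty.

Therefore $\gamma$ is a minimizing geodesic in the Riemannian manifold
$W^\circ$, which is locally isometric to $S$. Since $\dim S\geq2$, there
is a parallel unit normal field $e$ along $\gamma$. The second variation
of length in the direction $\sin(\pi s/L)\,e$ equals
$\frac L2(\pi^2/L^2-1)$, and it cannot be negative. Hence $L\leq\pi$,
so $\mu\circ\gamma$ is a shortest path in $S$. This proves that
$$
d(w,w')=\operatorname{dist}_S(\mu(w),\mu(w'))
$$
for $w,w'\in W^\circ$, and by density for all $w,w'\in W$. Consequently
$\mu$ is an embedding, and $\mu(W)$ contains the shortest arc between
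any two of its points that are not antipodal. So the cone
$C=\R_{\geq0}\,\mu(W)$ is convex.

Near $\mu(w)$, the cone $C$ is now defined by the inequalities
$\langle\eta,v\rangle\geq0$ for $v\in B(w)$. By convexity these
inequalities hold on all of $C$. The set $B=\bigcup_wB(w)$ is finite, by
\eqref{nearby} and compactness. So $C$ lies in the rational polyhedral
cone $C'=\{\eta\mid\langle\eta,v\rangle\geq0\text{ for all }v\in B\}$,
and $\mu(W)$ is open and closed in $C'\cap S$. The latter set is
connected, because $C'$ is convex with non-empty interior. Thus $C=C'$.
The local description of $C$ identifies the facets through $\mu(w)$ and
shows that $C$ is good.
\end{proof}

\section{From orbit spaces to manifolds}

In this section we show that every unimodular space comes from a contact
toric manifold, and that a contractible one comes from only one.

\begin{proposition}\label{exist}
Every unimodular space $(W,\mu)$ is the orbit space, with its orbital
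moment map, of a c.c.c.t.\ $G$-manifold.
\end{proposition}

\begin{proof}
Let $H_w$ be the subtorus generated by $B(w)$. Let $M$ be the quotient
of the set $W\times G$ by the relation $(w,g)\sim(w,gh)$ for $h\in H_w$.
Given $w$, take $O$ as in Definition~\ref{unimodular}, and complete
$B(w)=\{v_1,\dots,v_k\}$ to a basis of $\Z_G$. By \eqref{nearby}, the
formulas
$$
z_j=\sqrt{\mu_j}\,\chi_j\quad(j\leq k),\qquad
t_j=\chi_j,\quad p_j=\mu_j\quad(j>k)
$$
define an equivariant bijection $\kappa$ from $M|_O$ onto the open
subset $\Phi\inv(\mu(O))$ of the model.

Let $\kappa'$ be a second such chart, over $O'$, and let
$u\in O\cap O'$. Renumber so that $B(u)=\{v_1,\dots,v_l\}$ and
$v_j'=v_j$ for $j\leq l$. Near the orbit over $u$, the functions $\mu$
and $\chi_{l+1},\dots,\chi_n$ are smooth in the chart $\kappa$. Hence so
is every character that is trivial on $H_u$. Such characters include
$\chi_j'$ for $j>l$ and $\chi_j'/\chi_j$ for $j\leq l$. Now
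$z_j'=(\chi_j'/\chi_j)z_j$ for $j\leq l$, and $\mu_j'>0$ near $u$ for
$l<j\leq k'$. So $\kappa'\circ\kappa\inv$ is smooth.

These charts make $M$ a smooth $G$-manifold with orbit space $W$. It is
Hausdorff, because two points either have different images in $W$ or
lie in a common chart. It is compact and connected, being a continuous
image of $W\times G$. On the dense subset $W^\circ\times G$ the action
is free, and $\kappa^*\lambda=\sum_{j=1}^n\mu_j\,d\theta_j$, which does
not depend on the basis. So the contact forms $\kappa^*\lambda$ agree on
overlaps. They define an invariant contact form on $M$ with orbital
moment map $\mu$.
\end{proof}

\begin{proposition}\label{unique}
Let $M$ and $M'$ be c.c.c.t.\ $G$-manifolds whose orbit spaces are
identified with the same unimodular space $(W,\mu)$. If $W$ is
contractible, then $M$ and $M'$ are isomorphic.
\end{proposition}

\begin{proof}
Over each $w\in W$ we can apply Proposition~\ref{chart} to $M$ and $M'$
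with the same model, since $\mu$ determines $B(w)$. We get a finite open
cover $\{O_i\}$ of $W$ and equivariant diffeomorphisms
$\varphi_i:M|_{O_i}\to M'|_{O_i}$ that cover the identity. By
Lemma~\ref{gauge}, $\varphi_i=g_{ij}\cdot\varphi_j$ on overlaps, where
the smooth invariant $G$-valued functions $g_{ij}$ form a cocycle.

Regarded as continuous functions on $O_i\cap O_j$, the $g_{ij}$ define a
topological principal $G$-bundle over $W$, and this bundle is trivial.
So, after refining the cover, $g_{ij}=\exp(a_i-a_j)$ for some continuous
$a_i:O_i\to\fg$. As a function on $M|_{O_i\cap O_j}$, the difference
$a_i-a_j$ is smooth, because it is a continuous logarithm of $g_{ij}$.
Choose a smooth invariant partition of unity $\{\rho_l\}$ subordinate to
$\{M|_{O_l}\}$, and put
$$
b_i=\sum_l\rho_l\,(a_i-a_l):M|_{O_i}\to\fg .
$$
The $b_i$ are smooth and invariant, and $b_i-b_j=a_i-a_j$. Hence the
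maps $\exp(-b_i)\cdot\varphi_i$ agree on overlaps. They define an
equivariant diffeomorphism $M\to M'$ that covers the identity of $W$,
and Proposition~\ref{moser} applies.
\end{proof}

\section{Proof of the classification}

In parts (1) and (2) we take $G=\bbT^2=\R^2/\Z^2$, with the standard
inner product on $\fg^*=\R^2$. In all parts $W=M/G$.

\subsection{Proof of Theorem~\ref{main}(1)}
By Corollary~\ref{orbitspace}, $\mu:W\to S$ is a connected covering of
the circle, with finitely many sheets. Their number $m$ is an invariant
of $M$. We may identify $W$ with $\R/2\pi\Z$ so that
$\mu(t)=(\cos mt,\sin mt)$. The principal bundle $M\to W$ is trivial. A
trivialization carries $\Psi$ to the moment map of the contact form
$\alpha_m$, and Proposition~\ref{moser} finishes the proof. \qed

\subsection{Proof of Theorem~\ref{main}(2)}
Run counterclockwise around the square $|\eta_1|+|\eta_2|=1$ at constant
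speed, starting at $(1,0)$ and making one turn per unit of time. Radial
projection gives a universal covering $c:\R\to S$ with deck group $\Z$.
The point $c(s)$ annihilates a non-zero vector of $\Z^2$ exactly when
$s$ is rational.

By Corollary~\ref{orbitspace}, $W$ is a compact connected topological
$1$-manifold with non-empty boundary, that is, an interval. A lift of
$\mu$ to $\R$ is locally injective, so it identifies $(W,\mu)$ with
$([r,q],c)$ for some $r<q$. Both numbers are rational, since $B(w)$ is
non-empty at the end points. Exactly one lift has $0\leq r<1$. The
resulting pair $(r,q)$ is an invariant of $M$, and it determines $M$ by
Proposition~\ref{unique}. Conversely, $([r,q],c)$ is a unimodular space
for all rational $r<q$, because a primitive vector is part of a basis.
So every pair occurs, by Proposition~\ref{exist}.

By Proposition~\ref{chart}, the part of $M$ over a short closed interval
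at either end of $W$ is a solid torus. The part between them is a
principal $\bbT^2$-bundle over an interval, hence a product. Thus $M$ is
a union of two solid tori along their boundary, which is to say a lens
space. \qed

\subsection{Proof of Theorem~\ref{main}(3)}
All the sets $B(w)$ are empty, so the cone in Proposition~\ref{convex}
is $\fg^*$. Together with Corollary~\ref{orbitspace}, this shows that
$\mu:W\to S$ is a diffeomorphism. Hence $\Psi:M\to S$ is a principal
$G$-bundle.

Conversely, let $\varpi:P\to S$ be a principal $G$-bundle, and choose a
connection form $A$. The invariant form $\langle\varpi,A\rangle$ has
moment map $\varpi$. A local trivialization of $P$ carries $\varpi$ to
the moment map of the model $N=G\times S$ with $k=0$. So
$\langle\varpi,A\rangle$ is contact by Lemma~\ref{volume}. Uniqueness is
Proposition~\ref{moser}.

By the first paragraph, any other invariant co-oriented contact
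structure on $P$ has moment map $f\circ\varpi$ for a diffeomorphism $f$
of $S$. By Proposition~\ref{moser}, it suffices to show that the bundles
$\varpi$ and $f\circ\varpi$ have the same Chern class in $H^2(S;\Z_G)$.
For $n>3$ this group vanishes. For $n=3$ the classes agree if
$\deg f=1$. If $\deg f=-1$, we reverse the co-orientation. This replaces
$f$ by $-f$, which has degree $1$. \qed

\subsection{Proof of Theorem~\ref{main}(4)}
The moment cone is good by Proposition~\ref{convex}. It is not $\fg^*$,
since some $B(w)$ is non-empty.

Conversely, let $C\neq\fg^*$ be a good cone, and let $\nu\in S$ be an
interior point of $C$. Then $-\nu\notin C$, so the segment from any
point of $C\cap S$ to $\nu$ lies in $C\smallsetminus\{0\}$. Projecting
these segments to $S$ contracts $C\cap S$ to a point. Since $C$ is good,
$C\cap S$ with its inclusion in $S$ is a unimodular space. By
Proposition~\ref{exist}, there is a c.c.c.t.\ $G$-manifold with moment
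cone $C$. By Proposition~\ref{convex}, the orbital moment map of any
such manifold identifies its orbit space with $C\cap S$. So any two of
them are isomorphic, by Proposition~\ref{unique}. \qed

\end{document}
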